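\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmgen}{Theorem~\ref{gen}}
\newtheorem*{thmfacets}{Theorem~\ref{facets}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def \R{{\mathbb R}}

\title{\huge On the rank of reflection subgroups\\ of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short linear-algebraic proof of a theorem of Felikson and Tumarkin:
a finite index subgroup of an infinite indecomposable Coxeter group of rank $n$
cannot be generated by fewer than $n$ reflections.
The only result about Coxeter groups used in the proof is that the Tits representation is faithful.
We also deduce their bound for the number of facets of a compact polytope in the Davis complex.
\end{abstract}

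\section{Introduction}

In~\cite{FT} A.~Felikson and P.~Tumarkin showed that the rank of an infinite indecomposable
Coxeter group cannot drop on passing to a reflection subgroup of finite index.
This extended their earlier work~\cite{fund} on reflection groups in Euclidean and hyperbolic spaces.
The aim of this note is to give an elementary proof of their theorem:

\begin{theorem}[Felikson, Tumarkin~\cite{FT}]
\label{gen}
Let $(G,S)$ be an indecomposable Coxeter system of finite rank, with $G$ infinite.
If reflections $r_1,\dots,r_k$ generate a subgroup of finite index in $G$, then $k\ge |S|$.
\end{theorem}

In~\cite{FT} this is derived from the following statement about the Davis complex $\Sigma$ of $(G,S)$.

\begin{theorem}[Felikson, Tumarkin~\cite{FT}]
\label{facets}
For $(G,S)$ as in Theorem~\ref{gen}, every compact convex polytope in $\Sigma$ has at least $|S|$ facets.
\end{theorem}

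The original proof of Theorem~\ref{facets} is an induction on the number of facets, combined with an analysis of
two families of minimal polytopes. It depends on M.~Dyer's theory of reflection subgroups~\cite{D}
and on V.~Deodhar's theorem~\cite[Proposition~4.2]{De} that proper standard subgroups of $G$ have infinite index.
A further lemma, whose proof is due to R.~B.~Howlett~\cite[Lemma~2.1]{FT}, is needed to pass to Theorem~\ref{gen}.

We use none of these results, and we prove the theorems in the opposite order.
If $k<|S|$, we can adjoin to the Tits representation one vector that is fixed by $r_1,\dots,r_k$ but not by $G$.
Its orbit is finite and spans the whole space, which forces $G$ to be finite.
Affine and non-affine groups are treated together.

\medskip

The ingredients are classical. Howlett's proof is the closest earlier argument known to us:
it also considers the span of the roots of the generating reflections, in the case when they generate all of $G$.
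Enlarging the Tits representation is a standard way of dealing with a degenerate form,
see E.~B.~Vinberg~\cite{V}, V.~Kac~\cite[Chapter~1]{K} and M.~Dyer~\cite[1.3]{D2}.
The step showing that an invariant subspace contains all the roots is the usual one from the study of
irreducibility~\cite[6.3]{H}, and Lemma~\ref{index} is the usual folding of a path along a wall.
For non-affine groups, much finer information on the linear action of finite index subgroups follows from the
computation of the Zariski closure of $G$ by Y.~Benoist and P.~de~la~Harpe~\cite{BH}; we do not need it.

\medskip

Section~\ref{prelim} fixes the notation, and Section~\ref{proofs} contains the proofs.
The Davis complex is needed for Theorem~\ref{facets} only.

\section{Preliminaries}
\label{prelim}

\subsection{Coxeter systems}

Throughout, $(G,S)$ is a {\it Coxeter system} of {\it rank} $n$, that is, $S=\{s_1,\dots,s_n\}$ and
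$$
G=\langle S \ | \ (s_is_j)^{m_{ij}}=1 \text{ whenever } m_{ij}<\infty\rangle,
$$
with $m_{ii}=1$ and $m_{ij}=m_{ji}\in\{2,3,\dots,\infty\}$ for $i\ne j$.
The conjugates of elements of $S$ are called {\it reflections}.
The system is {\it indecomposable} if $S$ has no non-empty proper subset $T$ such that every element of $T$
commutes with every element of $S\setminus T$.

Let $V$ be a real vector space with basis $e_1,\dots,e_n$, equipped with the symmetric bilinear form
$(e_i,e_j)=-\cos(\pi/m_{ij})$, where $\pi/\infty=0$.
In any space with a symmetric bilinear form, a vector $v$ with $(v,v)=1$ defines an involutive isometry
$$
\sigma_v(x)=x-2(x,v)v.
$$
We use the following textbook fact (see~\cite[Ch.~V, \S4]{B} or~\cite[5.3, 5.4]{H}):
{\it the assignment $s_i\mapsto\sigma_{e_i}$ extends to a faithful representation of $G$ on $V$.}
It is called the {\it Tits representation}.
If $r=gs_ig^{-1}$, we call $ge_i\in V$ a {\it root} of the reflection $r$.

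\begin{lemma}
\label{extend}
Let $E\supset V$ be a real vector space with a symmetric bilinear form extending the form on $V$.
Then $s_i\mapsto\sigma_{e_i}$ defines an action of $G$ on $E$ extending the Tits representation.
A reflection with root $v$ acts on $E$ as $\sigma_v$.
\end{lemma}

\begin{proof}
We have to check the relations with $i\ne j$ and $m_{ij}<\infty$.
In this case the form is positive definite on the plane $\Pi$ spanned by $e_i$ and $e_j$,
so $E=\Pi\oplus\Pi^\perp$.
The map $(\sigma_{e_i}\sigma_{e_j})^{m_{ij}}$ is the identity on $\Pi$, since $\Pi\subset V$,
and on $\Pi^\perp$, since both $\sigma_{e_i}$ and $\sigma_{e_j}$ fix $\Pi^\perp$ pointwise.
Thus $G$ acts on $E$ by isometries, and therefore $g\sigma_{e_i}g^{-1}=\sigma_{ge_i}$ for all $g\in G$.
\end{proof}

\subsection{Davis complex and its polytopes}

We recall the few properties of the Davis complex $\Sigma$ that we need, see~\cite{Da} and~\cite[Section~2]{FT}.
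Its 1-skeleton is the Cayley graph of $(G,S)$, on which $G$ acts by left multiplication.
The fixed point set $\alpha$ of a reflection $r$ is called a {\it wall}.
It contains no vertices and cuts $\Sigma$ into two components, whose closures $\alpha^+$ and $\alpha^-$ are
{\it halfspaces}. If the ends of an edge lie on different sides of $\alpha$, then $r$ fixes an interior point
of this edge, and hence interchanges its ends.

A {\it convex polytope} with $k$ {\it facets} is an intersection $P=\alpha_1^+\cap\dots\cap\alpha_k^+$
that lies in no wall and in which no halfspace is redundant.
It is a union of closed {\it chambers} (the pieces into which the walls cut $\Sigma$),
and each chamber contains exactly one vertex of $\Sigma$.
So $P$ contains at least one vertex of $\Sigma$, and only finitely many if $P$ is compact.

\section{Proof of the theorems}
\label{proofs}

\begin{thmgen}
Let $(G,S)$ be indecomposable of rank $n$, with $G$ infinite.
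If reflections $r_1,\dots,r_k$ generate a subgroup $H$ of finite index in $G$, then $k\ge n$.
\end{thmgen}

\begin{proof}
Suppose that $k<n$, and let $v_1,\dots,v_k\in V$ be roots of $r_1,\dots,r_k$.
Choose a non-zero linear function $f$ on $V$ vanishing at $v_1,\dots,v_k$.
Adjoin to $V$ a new vector $p$, and extend the form to $E=V\oplus\R p$ by
$$
(p,p)=0,\qquad (p,v)=f(v)\quad\text{for } v\in V.
$$
By Lemma~\ref{extend}, $G$ acts on $E$, and each $r_i$ fixes $p$ because $(p,v_i)=0$.
So $H$ fixes $p$. Since $H$ has finite index, the orbit $Gp$ is finite.

Let $U$ be the linear span of $Gp$. It is $G$-invariant, so the identity $u-s_ju=2(u,e_j)e_j$ shows that
\begin{equation}
\label{step}
\text{if } u\in U \text{ and } (u,e_j)\ne 0, \text{ then } e_j\in U.
\end{equation}
Put $T=\{s_i\ |\ e_i\in U\}$. As $f\ne0$, taking $u=p$ in~\eqref{step} shows that $T$ is not empty.
If $s_i\in T$ and $s_j\notin T$, taking $u=e_i$ gives $(e_i,e_j)=0$, so $m_{ij}=2$ and $s_i$ commutes with $s_j$.
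By indecomposability $T=S$, that is, $V\subset U$.

Consequently, an element of $G$ fixing every point of $Gp$ acts trivially on $V$, and so equals $1$.
Thus the infinite group $G$ embeds in the group of permutations of the finite set $Gp$, a contradiction.
\end{proof}

To pass to polytopes we need one observation, valid for every Coxeter system.

\begin{lemma}
\label{index}
Let $P=\alpha_1^+\cap\dots\cap\alpha_k^+$ be a convex polytope in $\Sigma$, and let $H$ be generated by the
reflections $r_1,\dots,r_k$ in the walls $\alpha_1,\dots,\alpha_k$.
Then every $H$-orbit of vertices of $\Sigma$ meets $P$.
\end{lemma}

\begin{proof}
Fix a vertex $x_0\in P$, and let $x_0,x_1,\dots,x_d$ be a shortest edge path from $x_0$ to the given orbit.
Suppose that $x_d\notin P$. Then some wall $\alpha_i$ separates $x_0$ from $x_d$,
and hence separates $x_j$ from $x_{j+1}$ for some $j$. Then $r_ix_{j+1}=x_j$, and
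$$
x_0,\ \dots,\ x_j=r_ix_{j+1},\ \dots,\ r_ix_d
$$
is a path of length $d-1$ ending in the same orbit. This contradicts the choice of the path.
\end{proof}

\begin{thmfacets}
Let $(G,S)$ be indecomposable of rank $n$, with $G$ infinite.
If a compact convex polytope $P\subset\Sigma$ has $k$ facets, then $k\ge n$.
\end{thmfacets}

\begin{proof}
Let $H$ be as in Lemma~\ref{index}. The $H$-orbits of vertices are the cosets $Hg$.
Each of them meets $P$, and $P$ contains finitely many vertices, so $H$ has finite index in $G$.
Since $H$ is generated by $k$ reflections, Theorem~\ref{gen} gives $k\ge n$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{gen} uses the inequality $k<n$ only to find $f$.
So it shows that the roots $v_1,\dots,v_k$ span $V$.
Also, the finiteness of the index serves only to produce an element $g\ne1$ fixing $Gp$ pointwise,
and every element of a normal subgroup of $G$ contained in $H$ fixes $Gp$ pointwise.
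Hence, in any indecomposable Coxeter group, a subgroup generated by fewer than $|S|$ reflections
contains no non-trivial normal subgroup of $G$.
Applied to proper standard subgroups, this recovers the theorem of Deodhar mentioned in the introduction.
\end{remark}

\begin{remark}
It would not suffice to consider the orbit of $f$ in the dual space $V^*$ instead of the orbit of $p$.
For example, let $G$ be the infinite dihedral group, and let $f(e_1)=1$, $f(e_2)=-1$.
The orbit of $f$ is $\{f,-f\}$, while the orbit of $p$ is infinite, since $(s_2s_1)^lp=p-2l(e_1+e_2)$.
It is the additional vector that allows the proof to cover affine groups without a separate argument.
\end{remark}

\end{document}
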